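# Diameters of quadratic Fatou components

Claude

*Autonomous unpublished manuscript*

**Abstract.** *The components of the ordinary set of a finitely generated Kleinian group have square-summable diameters, as conjectured by Maskit and proved by Bishop. We show that the corresponding statement for polynomials is false already in degree 2. The example has a Siegel disk and a Julia set of zero area, and its series diverges in every quasiconformal coordinate. We use it to obtain examples in every degree, a dense set of examples on the boundary of the Mandelbrot set, and a bifurcation locus with the same property.*

## 1. Introduction

The components $\Omega_j$ of the ordinary set of an analytically finite Kleinian group satisfy $\sum \operatorname{diam}(\Omega_j)^2<\infty$ in the spherical metric. This was conjectured by B. Maskit and proved by C. Bishop [Bi]. Under Sullivan's dictionary the $\Omega_j$ correspond to Fatou components, so one asks whether these also have square-summable diameters. The same condition is the hypothesis of the uniformization theorem for planar packings in [N2], and it has been studied for conformal loop ensembles in [DM].

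For semi-hyperbolic maps the answer is positive. D. Ntalampekos [N1], extending work of Merenkov and Sabitova, identifies their exponent of convergence with the dimension of the Julia set. For polynomials without irrationally neutral cycles, J. Zeng [Z] shows that the diameters tend to zero. For quadratic Siegel disks of bounded type, D. Dudko and W. R. Lim [DL] obtain bounds on the preimages of the disk, with their fjords filled in, that are uniform in the rotation number. To our knowledge, square summability has remained open even for quadratic polynomials.

Let $P_\theta(z)=e^{2\pi i\theta}z+z^2$. Our main result gives a negative answer.

**Theorem.** *There is an irrational $\theta$ such that $P_\theta$ has a Siegel disk and its bounded Fatou components $U$ satisfy*
$$\sum_U \operatorname{diam}(U)^2=\infty .$$
*In fact, $\sum_U \operatorname{diam}\big(h(U)\big)^2=\infty$ for every quasiconformal homeomorphism $h$ of $\mathbb C$.*

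The proof uses the perturbations with which X. Buff and A. Chéritat [BC] construct Julia sets of positive area, together with a theorem of D. Cheraghi [Ch]. We show that suitable perturbations take a definite amount of area away from the components of low generation, with almost no loss in their diameters. This area reappears in new components, which add a definite amount to the series. The process can then be repeated. The final Julia set need not have positive area.

**Theorem.** *The number $\theta$ can be chosen so that the Julia set of $P_\theta$ has zero area and the critical point lies on the boundary of the Siegel disk.*

Quasiconformal invariance allows us to move the example by renormalization.

**Theorem.** *There are polynomials of every degree $d\ge2$ whose bounded Fatou components do not have square-summable diameters. The parameters $c$ for which $z^2+c$ has this property are dense in the boundary of the Mandelbrot set.*

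It also gives a statement about the components of a parameter plane.

**Theorem.** *There is a holomorphic family of quartic polynomials, parametrized by $\mathbb C$, whose bounded stable components do not have square-summable diameters.*

### 1.1. Paper structure

Section 2 fixes notation and states the dynamical results that we borrow. In Section 3 we prove that diameters persist under perturbation, even when the conformal radius drops. Section 4 transfers area to components of high generation. The two facts are combined in Section 5, where Theorem 5.3 gives the first two results above. The other two are Theorems 6.2 and 6.3. An appendix lists the tools from complex analysis.

## 2. Basic notions

### 2.1. Quadratic polynomials

We refer to [Mi] for the standard facts of complex dynamics. Diameters and areas are Euclidean, $\mathbb D_r=\{|z|<r\}$, and $M$ is the Mandelbrot set. A **component** of a polynomial will always mean a bounded Fatou component.

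The following routine observation, which is not needed later, explains why we work with Siegel disks.

**Proposition 2.1.** *If $f(z)=z^2+c$ has no Siegel disk, its components have square-summable diameters.*

*Proof.* We may assume that $f$ has an attracting or parabolic cycle, since otherwise there are no components. The Julia set is then locally connected and the components are Jordan domains. Every non-periodic component eventually maps onto one of the finitely many non-periodic components $U'=-U$ with $U$ periodic.

The critical orbit stays in the periodic components, so $\overline{U'}$ could meet its closure only at a point $\alpha$ of a parabolic cycle. Suppose it does. The first return map of $f(U)$ has a single fixed point on $\partial f(U)$. Hence $f(\alpha)$ is the point that attracts $f(U)$, and $\alpha\in\partial U$. Both $\overline U$ and $\overline{U'}$ map homeomorphically onto $\overline{f(U)}$, which contradicts the local injectivity of $f$ at $\alpha$.

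Thus $\overline{U'}$ has a simply connected neighborhood that avoids the critical orbit. By Koebe's Theorem, its iterated preimages $V$ satisfy $\operatorname{diam}(V)^2\le C\operatorname{area}(V)$, and the result follows. ∎

### 2.2. Siegel disks

Let $K_\theta\subset\overline{\mathbb D}_2$ and $J_\theta$ be the filled Julia set and the Julia set of $P_\theta$. The critical point is denoted $\omega_\theta$, and the **postcritical set** $PC_\theta$ is the closure of the orbit of $P_\theta(\omega_\theta)$.

The map $P_\theta$ is linearizable at $0$ exactly when $\theta$ is a Brjuno number [Y]. In that case it has a **Siegel disk** $\Delta_\theta$. There is a unique conformal map $\varphi_\theta:\mathbb D_{r_\theta}\to\Delta_\theta$ with $\varphi_\theta(0)=0$ and $\varphi_\theta'(0)=1$, and it conjugates the rotation by $\theta$ to $P_\theta$. The number $r_\theta$ is the **conformal radius**. We put $r_\theta=0$ for all other real $\theta$.

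**Definition 2.1.** For $0<\rho\le r_\theta$, let $\Delta_\theta(\rho)=\varphi_\theta(\mathbb D_\rho)$, and let $L_\theta(\rho)$ be the set of points of $K_\theta$ whose orbits never meet $\Delta_\theta(\rho)$.

Suppose $r_\theta>0$. Then $\omega_\theta\in J_\theta$, every component maps conformally onto its image, and every component eventually maps onto $\Delta_\theta$.

**Definition 2.2.** The **generation** of a component $U$ is the least $g\geq 0$ with $P_\theta^{\circ g}(U)=\Delta_\theta$. Its **center** is the unique point of $U$ whose orbit contains $0$. We write $U(\rho)=U\cap (P_\theta^{\circ g})^{-1}\big(\Delta_\theta(\rho)\big)$.

There are finitely many components of each generation.

### 2.3. Rotation numbers of high type

Let $\mathcal S_N$ be the set of irrationals whose partial quotients $a_1,a_2,\ldots$ are bounded and at least $N$. We use three classical facts.

**S1** If $\theta\in\mathcal S_N$, then $\partial\Delta_\theta$ is a Jordan curve through $\omega_\theta$ (Douady, Ghys, Herman, Świątek; see [D]). In particular, the critical orbit is dense in $\partial\Delta_\theta$.

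**S2** If $\theta\in\mathcal S_N$, then $J_\theta$ has zero area [P].

**S3** The function $\theta\mapsto\operatorname{area}K_\theta$ is upper semicontinuous (Douady; see [BC, §1.1]).

We also need two deep results that rest on the work of Inou and Shishikura. The first is the inductive step for the linearizable case in [BC, §2], where it is proved for the set $\mathcal S_N$.

**Buff–Chéritat's Theorem.** *Let $N$ be large enough. Given $\theta\in\mathcal S_N$, $0<\rho<\rho'<r_\theta$ and $\varepsilon>0$, there is $\theta'\in\mathcal S_N$ with $|\theta'-\theta|<\varepsilon$ such that*
$$\rho<r_{\theta'}<(1+\varepsilon)\rho'\qquad\text{and}\qquad \operatorname{area}L_{\theta'}(\rho)\ge(1-\varepsilon)\operatorname{area}L_\theta(\rho).$$

**Cheraghi's Theorem** ([Ch, Theorem A]). *Let $N$ be large enough. If $\theta$ is a Brjuno number whose partial quotients are all at least $N$, then $PC_\theta$ has zero area.*

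From now on, fix $N$ so that both statements hold, and write $\mathcal S=\mathcal S_N$.

## 3. Persistence of diameters

Throughout this Section we consider a sequence of real numbers such that
$$\theta_k\longrightarrow\theta\qquad\text{and}\qquad \rho:=\liminf r_{\theta_k}>0. \tag{1}$$
Objects associated to $\theta_k$ carry the subscript $k$, and those associated to $\theta$ carry none.

### 3.1. Continuation of components

The next lemma is well known; compare [ABC].

**Lemma 3.1.** *Under assumption (1), $\theta$ is irrational, $r_\theta\ge\rho$, and $\varphi_k\to\varphi$ locally uniformly on $\mathbb D_\rho$. In particular, $\theta\mapsto r_\theta$ is upper semicontinuous.*

*Proof.* The $\varphi_k$ are bounded by $2$. Any limit on $\mathbb D_\rho$ is univalent, is tangent to the identity at $0$, and conjugates the rotation by $\theta$ to $P$. No iterate of $P$ is the identity, so $\theta$ is irrational. The linearizing power series is then unique, so the limit is $\varphi$ and $r_\theta\ge\rho$. ∎

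Let $U$ be a component of $P$ with generation $g$ and center $z$. Since $z$ is a simple zero of $P^{\circ g}$, for large $k$ the polynomial $P_k^{\circ g}$ has a unique zero $z_k$ near $z$, and $z_k\to z$.

**Definition 3.1.** The component $U_k$ of $P_k$ with center $z_k$ is the **continuation** of $U$.

For large $k$ it also has generation $g$, because $P^{\circ(g-1)}(z)\ne0$ when $g\geq 1$. A component has only one center, so distinct components have distinct continuations for large $k$.

**Proposition 3.2.** *Assume (1) and let $U$ be a component of $P$.*

1. *Every point of $U(\rho)$ belongs to $U_k$ for all large $k$.*
2. *If all the $\theta_k$ belong to $\mathcal S$, then $\operatorname{dist}(x,U_k)\to0$ for every $x\in U$.*

*Proof.* Let $g$ be the generation of $U$. For the first assertion, take $x\in U(\rho)$ and choose $t<t'<\rho$ with $x\in U(t)$. For large $k$ we have $\Delta(t')\subset\Delta_k$, by Lemma 3.1 and Rouché's Theorem. We also have $P_k^{\circ g}\big(U(t)\big)\subset\Delta(t')$, since $P^{\circ g}\big(U(t)\big)=\Delta(t)\Subset\Delta(t')$. Thus $U(t)$ is a connected subset of the Fatou set of $P_k$ that contains $z_k$, and so $U(t)\subset U_k$.

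For the second assertion we may assume that $x$ is not the center. Then $w=P^{\circ g}(x)$ lies on an invariant curve $\partial\Delta(t)$ with $0<t<r_\theta$. Choose $t'\in(t,r_\theta)$.

The critical values of $P^{\circ g}$ lie in $J$, so for large $k$ those of $P_k^{\circ g}$ avoid the compact set $\overline{\Delta(t')}$. Let $\psi_k$ be the inverse branch of $P_k^{\circ g}$ on $\Delta(t')$ with $\psi_k(0)=z_k$. These branches are uniformly bounded, and any limit is an inverse branch of $P^{\circ g}$ that sends $0$ to $z$. Hence $\psi_k$ converges locally uniformly to the inverse $\psi$ of $P^{\circ g}:U\to\Delta$.

For large $k$, the critical point $\omega_k$ lies outside $\overline{\Delta(t)}$. By **S1** it belongs to $\partial\Delta_k$, so there is a path in $\Delta_k$ from $0$ to the exterior of $\overline{\Delta(t)}$. Stop this path when it first meets $\partial\Delta(t)$. We obtain a path
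$$\gamma_k\subset\Delta_k\cap\overline{\Delta(t)}$$
from $0$ to a point $w_k\in\partial\Delta(t)$.

We now use the dynamics to turn $\gamma_k$ towards $w$. Let $\varepsilon>0$ be so small that the closed disk of radius $2\varepsilon$ around $w$ lies in $\Delta(t')$. Since $P$ acts on $\partial\Delta(t)$ as an irrational rotation, there is an $m$ such that every orbit on this curve comes within $\varepsilon$ of $w$ in at most $m$ steps. For large $k$ and all $j\le m$, the map $P_k^{\circ j}$ is $\varepsilon$-close to $P^{\circ j}$ on $\overline{\Delta(t)}$ and sends this set into $\Delta(t')$.

Therefore, for some $j=j(k)\le m$, the path $P_k^{\circ j}(\gamma_k)$ lies in $\Delta_k\cap\Delta(t')$ and joins $0$ to a point within $2\varepsilon$ of $w$. Its image under $\psi_k$ starts at $z_k$ and lies in the Fatou set of $P_k$, hence in $U_k$. It follows that
$$\limsup_{k\to\infty}\operatorname{dist}(x,U_k)\le\max_{|w'-w|\le2\varepsilon}|\psi(w')-\psi(w)|,$$
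and the right hand side tends to $0$ with $\varepsilon$. ∎

*Note.* In the second assertion $\rho$ may be much smaller than $r_\theta$. The disk $\Delta_k$ still reaches across $\Delta\setminus\Delta(\rho)$, although it may cover little of its area.

### 3.2. Partial sums

Let $\mathcal Q_n$ be the family of $n$-quasiconformal homeomorphisms of $\mathbb C$ that fix $0$ and $1$.

**Definition 3.2.** If $r_\theta>0$, put
$$\sigma_n(\theta,g)=\inf_{h\in\mathcal Q_n}\ \sum_{U}\operatorname{diam}\big(h(U)\big)^2,$$
where $U$ runs over the components of $P_\theta$ of generation at most $g$.

**Corollary 3.3.** *Assume (1). If all the $\theta_k$ belong to $\mathcal S$, or if $\rho=r_\theta$, then for all $n$ and $g$,*
$$\liminf_{k\to\infty}\sigma_n(\theta_k,g)\ge\sigma_n(\theta,g).$$

*Proof.* Pass to a subsequence that realizes the lower limit, and choose $h_k\in\mathcal Q_n$ realizing $\sigma_n(\theta_k,g)$ up to $1/k$. By Theorem A.1(a), we may assume that $h_k\to h\in\mathcal Q_n$ locally uniformly.

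Under either hypothesis, Proposition 3.2 shows that any two points $x,y$ of a component $U$ are limits of points $x_k,y_k\in U_k$. Thus $\liminf\operatorname{diam}h_k(U_k)\ge|h(x)-h(y)|$, and so
$$\liminf\operatorname{diam}h_k(U_k)\ge\operatorname{diam}h(U).$$
Square and add over the finitely many $U$ of generation at most $g$. For large $k$ their continuations are distinct and have generation at most $g$, so the result follows. ∎

## 4. Transfer of area

Areas do not persist in the way diameters do. We show here that a small perturbation can move almost all the area of $L_\theta(\rho)$ to components of arbitrarily high generation.

**Proposition 4.1.** *Let $\theta\in\mathcal S$, $0<\rho<r_\theta$ and $0<a<\operatorname{area}L_\theta(\rho)$. For every $g\ge0$ and $\varepsilon>0$ there is $\theta'\in\mathcal S$ with $|\theta'-\theta|<\varepsilon$ such that:*

1. *$r_{\theta'}>\rho$ and $\operatorname{area}L_{\theta'}(\rho)>a$.*
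2. *The components of $P_{\theta'}$ of generation greater than $g$ have total area greater than $a$.*

*Proof.* Fix $a'$ with $a<a'<\operatorname{area}L_\theta(\rho)$. Let $\theta_0=\theta$ and $I_0=[\theta-\frac\varepsilon2,\theta+\frac\varepsilon2]$. For $k\ge1$ we construct $\theta_k\in\mathcal S$ and a closed interval $I_k\subset I_{k-1}$, centered at $\theta_k$ and of positive length less than $1/k$, such that:

- (i) $r_{\theta_k}>\rho$ and $\operatorname{area}L_{\theta_k}(\rho)>a'$.
- (ii) $r_\eta<\rho+\frac1k$ for every $\eta\in I_k$.
- (iii) $\partial\Delta_{\theta_k}$ lies in the $\frac1k$-neighborhood of $PC_\eta$ for every $\eta\in I_k$.

Apply Buff–Chéritat's Theorem to $\theta_{k-1}$, with $\rho'$ close to $\rho$ and a small enough error. This gives $\theta_k\in\mathcal S\cap\operatorname{int}I_{k-1}$ satisfying (i) and $r_{\theta_k}<\rho+\frac1k$. If $I_k$ is short enough, (ii) holds by Lemma 3.1. By **S1**, a finite piece of the orbit of the critical value of $P_{\theta_k}$ is $\frac1{2k}$-dense in $\partial\Delta_{\theta_k}$. This piece depends continuously on the parameter, so (iii) also holds if $I_k$ is short enough.

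Let $\theta_\infty$ be the point common to all the $I_k$, and use the subscripts $k$ and $\infty$ for the corresponding objects. By (i), (ii) and Lemma 3.1,
$$r_\infty=\lim r_k=\rho .$$
In particular, $\theta_\infty$ is a Brjuno number. As an irrational limit of points of $\mathcal S$, it has all partial quotients at least $N$. By Cheraghi's Theorem, $PC_\infty$ has zero area.

Put $E_k=\Delta_k\setminus\Delta_k(\rho)$. We claim that a point $z\notin PC_\infty$ belongs to only finitely many $E_k$. If $z\in\Delta_\infty=\Delta_\infty(\rho)$, then $z\in\Delta_k(\rho)$ for large $k$, by Lemma 3.1 and Hurwitz's Theorem.

Suppose then that $z\notin\Delta_\infty$, and that $z\in\Delta_k$ for infinitely many $k$. Let $D$ be the disk around $z$ of radius $\frac12\operatorname{dist}(z,PC_\infty)$. By (iii), $D$ avoids $\partial\Delta_k$ for large $k$. Hence $D\subset\Delta_k\subset K_k$ for infinitely many $k$. Since orbits in $K_k$ are bounded by $2$, passing to the limit gives $D\subset K_\infty$. So $z$ lies in a component $U\ne\Delta_\infty$ of $P_\infty$.

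Now $U=U(\rho)$, because $r_\infty=\rho$. By Proposition 3.2(1), $z\in U_k$ for all large $k$. But $U_k$ has positive generation and is therefore disjoint from $\Delta_k$. This contradiction proves the claim.

All the $E_k$ lie in $\overline{\mathbb D}_2$, so dominated convergence gives $\operatorname{area}E_k\to0$. Applying Lemma B.1 $g$ times, we obtain
$$\operatorname{area}\,(P_k^{\circ g})^{-1}(E_k)\longrightarrow0. \tag{2}$$

A point of $L_k(\rho)$ in a component of generation at most $g$ belongs to $(P_k^{\circ g})^{-1}(E_k)$. The Julia set $J_k$ has zero area by **S2**. The rest of $L_k(\rho)$ lies in components of generation greater than $g$, and by (i) and (2) its area exceeds $a$ when $k$ is large. Take $\theta'=\theta_k$ for such a $k$. ∎

*Note.* The auxiliary number $\theta_\infty$ is obtained in the same way as the Siegel examples of [BC]. We stop short of this limit, because Proposition 3.2(2) protects the diameters only while the critical point lies on the boundary of the Siegel disk.

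## 5. Divergence of the series

### 5.1. Growth of partial sums

Conclusion (1) of Proposition 4.1 restores its hypothesis, with the same $\rho$ and the same $a$. The same amount of area can therefore be transferred any number of times.

**Proposition 5.1.** *Let $\theta\in\mathcal S$, $0<\rho<r_\theta$, $n\ge1$ and $\varepsilon>0$. There are $\theta'\in\mathcal S$ and $g\ge0$ such that*
$$|\theta'-\theta|<\varepsilon,\qquad r_{\theta'}>\rho,\qquad \sigma_n(\theta',g)>n .$$

*Proof.* The set $L_\theta(\rho)$ contains $\Delta_\theta\setminus\Delta_\theta(\rho)$, so we can fix $a$ with $0<a<\operatorname{area}L_\theta(\rho)$. Let $b=b(n,a)>0$ be the constant of Theorem A.1(b). We construct $\theta_j\in\mathcal S$ and integers $g_j$ such that
$$|\theta_j-\theta|<\varepsilon,\qquad r_{\theta_j}>\rho,\qquad \operatorname{area}L_{\theta_j}(\rho)>a,\qquad \sigma_n(\theta_j,g_j)>jb. \tag{3}$$
Start with $\theta_0=\theta$ and $g_0=0$. Here $\sigma_n(\theta,0)>0$ by compactness of $\mathcal Q_n$.

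Assume (3) for some $j$. By Corollary 3.3 there is a $\delta>0$ such that
$$\sigma_n(\eta,g_j)>jb\quad\text{whenever } \eta\in\mathcal S,\ r_\eta>\rho,\ |\eta-\theta_j|<\delta. \tag{4}$$
We may take $\delta<\varepsilon-|\theta_j-\theta|$. Let $\theta_{j+1}$ be given by Proposition 4.1, applied to $\theta_j$ with the data $\rho,a,g_j,\delta$. The first three conditions in (3) then hold for $j+1$.

Choose $g_{j+1}$ so that the family $\mathcal V$ of components of $P_{\theta_{j+1}}$ with generation in $(g_j,g_{j+1}]$ has total area greater than $a$. A set of diameter $d$ fits in a square of side $d$. Hence, for every $h\in\mathcal Q_n$,
$$\sum_{U\in\mathcal V}\operatorname{diam}\big(h(U)\big)^2\ \ge\ \operatorname{area}\,h\Big(\bigcup_{U\in\mathcal V}U\Big)\ \ge\ b .$$
Together with (4), this gives $\sigma_n(\theta_{j+1},g_{j+1})>(j+1)b$ and completes the induction. To finish, take $j\ge n/b$. ∎

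### 5.2. Passing to the limit

The final rotation number is not required to be in $\mathcal S$. We protect each partial sum by allowing only a very small further loss of conformal radius. This way of controlling a limit comes from [ABC].

**Lemma 5.2.** *Let $\theta\in\mathcal S$ satisfy $\sigma_n(\theta,g)>n$. There are $\rho\in(0,r_\theta)$ and $\delta>0$ such that every real $\eta$ with $|\eta-\theta|\le\delta$ and $r_\eta\ge\rho$ satisfies*
$$\sigma_n(\eta,g)>n,\qquad \operatorname{area}J_\eta<\tfrac1n,\qquad \operatorname{dist}(\omega_\eta,\Delta_\eta)<\tfrac1n. \tag{5}$$

*Proof.* Otherwise there is a sequence $\eta_k\to\theta$ with $\liminf r_{\eta_k}\geq r_\theta$ along which (5) fails. By Lemma 3.1, $r_{\eta_k}\to r_\theta$. Corollary 3.3 then gives the first inequality for large $k$.

By Proposition 3.2(1), every point of $\operatorname{int}K_\theta$ belongs to $\operatorname{int}K_{\eta_k}$ for large $k$. Fatou's Lemma, **S2** and **S3** give
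$$\liminf\operatorname{area}(\operatorname{int}K_{\eta_k})\ \ge\ \operatorname{area}(\operatorname{int}K_\theta)=\operatorname{area}K_\theta\ \ge\ \limsup\operatorname{area}K_{\eta_k}.$$
Thus $\operatorname{area}J_{\eta_k}\to0$.

Finally, by **S1** there is a point of $\Delta_\theta$ within $\frac1{2n}$ of $\omega_\theta$. It belongs to $\Delta_{\eta_k}$ for large $k$, and $\omega_{\eta_k}\to\omega_\theta$. So all of (5) holds for large $k$, a contradiction. ∎

**Definition 5.1.** A family $\mathcal U$ of bounded subsets of $\mathbb C$ is **strongly divergent** if $\sum_{U\in\mathcal U}\operatorname{diam}\big(h(U)\big)^2=\infty$ for every quasiconformal homeomorphism $h$ of $\mathbb C$.

**Theorem 5.3.** *Arbitrarily close to any point of $\mathcal S$ there is a Brjuno number $\theta$ such that:*

1. *The components of $P_\theta$ form a strongly divergent family.*
2. *$J_\theta$ has zero area.*
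3. *$\omega_\theta\in\partial\Delta_\theta$.*

*Proof.* Let $\theta_0\in\mathcal S$, let $I_0$ be a small closed interval centered at $\theta_0$, and choose $\rho_0\in(0,r_{\theta_0})$.

Suppose we have a closed interval $I_{n-1}$ centered at $\theta_{n-1}\in\mathcal S$, and a radius $\rho_{n-1}\in(0,r_{\theta_{n-1}})$. Proposition 5.1 provides $\theta_n\in\mathcal S\cap\operatorname{int}I_{n-1}$ and $g_n$ with
$$r_{\theta_n}>\rho_{n-1}\qquad\text{and}\qquad\sigma_n(\theta_n,g_n)>n .$$
Lemma 5.2 remains true if $\rho$ is increased or $\delta$ is decreased. We can therefore choose $\rho_n\in(\rho_{n-1},r_{\theta_n})$ and a closed interval $I_n\subset I_{n-1}$, centered at $\theta_n$ and of positive length less than $1/n$, such that (5) holds with $g=g_n$ for every $\eta\in I_n$ with $r_\eta\ge\rho_n$.

Let $\theta$ be the point common to all the $I_n$. For $k\ge n$ we have $r_{\theta_k}>\rho_n$, so $r_\theta\ge\rho_n$ by Lemma 3.1. Hence $\theta$ is a Brjuno number and satisfies (5) for every $n$. This proves assertion (2). It also proves assertion (3), since $\omega_\theta\in J_\theta$.

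Now let $h$ be a quasiconformal homeomorphism of $\mathbb C$. Composing $h$ with an affine map multiplies the series by a positive constant, so we may assume that $h$ fixes $0$ and $1$. Then $h\in\mathcal Q_n$ for all large $n$, and
$$\sum_U\operatorname{diam}\big(h(U)\big)^2\ \ge\ \sigma_n(\theta,g_n)>n .$$
This proves assertion (1). ∎

Our method compares squared diameters with areas, so it says nothing about exponents larger than $2$. The bounds of [DL] suggest that divergence stops at the exponent $2$, but we have not proved this.

**Conjecture.** *For every quadratic polynomial, the number of components of diameter greater than $\varepsilon$ is $O(\varepsilon^{-2})$.*

## 6. Parameter space

For the rest of the paper, fix $\theta$ as in Theorem 5.3. We refer to [DH] for quadratic-like maps and small copies of $M$.

### 6.1. Renormalization

**Lemma 6.1.** *Suppose that an iterate of a polynomial $f$ has a quadratic-like restriction $F$ with a fixed point of multiplier $e^{2\pi i\theta}$. Then $F$ is hybrid equivalent to $P_\theta$. The interior components of its filled Julia set $K(F)$ are components of $f$, and they form a strongly divergent family.*

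*Proof.* The fixed point is linearizable because $\theta$ is a Brjuno number. So the straightening of $F$ has a fixed Siegel disk with rotation number $\theta$, and is affinely conjugate to $P_\theta$.

By Theorem A.1(c), a hybrid conjugacy from $P_\theta$ to $F$ agrees on $K_\theta$ with a quasiconformal homeomorphism of $\mathbb C$. Such a map preserves strong divergence. Finally, an interior component of $K(F)$ lies in the Fatou set of $f$, and its boundary lies in $\partial K(F)\subset J(f)$. It is therefore a component of $f$. ∎

**Theorem 6.2.** *In every degree $d\ge2$ there is a polynomial whose components form a strongly divergent family. The parameters $c\in\partial M$ for which $z^2+c$ has this property are dense in $\partial M$.*

*Proof.* Since $|P_\theta(z)|\ge6$ for $|z|\ge3$, any polynomial close enough to $P_\theta$ on $\overline{\mathbb D}_4$ has a quadratic-like restriction with range $\mathbb D_4$ and domain in $\mathbb D_3$. For $d\ge3$ and small $\varepsilon\neq0$, Lemma 6.1 thus applies to $P_\theta(z)+\varepsilon z^d$.

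Every neighborhood of a point of $\partial M$ contains a small copy of $M$. This copy contains a parameter whose renormalization is hybrid equivalent to $P_\theta$. That parameter has a neutral cycle, so it lies on $\partial M$, and Lemma 6.1 applies to it. ∎

### 6.2. Stable components

Buff and Henriksen [BH] found quasiconformal copies of $J_\theta$ in a bifurcation locus by following the position of a free critical value. We apply their idea to a family in which the verification is short:
$$f_t(z)=P_\theta(z)\Big(1-\frac zR\Big)^2+\frac{t\,z^2}{R^2},\qquad t\in\mathbb C .$$
A **stable component** is a connected component of the complement of the bifurcation locus.

**Theorem 6.3.** *If $R$ is large, the bounded stable components of the family $\{f_t\}$ form a strongly divergent family.*

*Proof.* We only use parameters $t\in\mathbb D_6$. As $R\to\infty$, we have
$$f_t(z)\to P_\theta(z),\qquad R^{-2}f_t(Ru)\to u^2(1-u)^2,\qquad f_t(R+w)\to w^2+t ,$$
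uniformly in $t$ and locally uniformly in $z,u,w$. For large $R$ these limits locate the three critical points of $f_t$, which are simple and depend holomorphically on $t$.

- The first belongs to a quadratic-like restriction $F_t$ with range $\mathbb D_4$ and domain in $\mathbb D_3$. Since $f_t(0)=0$ and $f_t'(0)=e^{2\pi i\theta}$, Lemma 6.1 applies to $F_t$. In particular, this critical orbit stays in $\mathbb D_3$.
- The second is asymptotic to $R/2$, with critical value asymptotic to $R^2/16$. It escapes to $\infty$, because $|f_t(z)|\ge2|z|$ for $|z|\ge2R$.
- The third is close to $R$, and its critical value $v(t)$ satisfies $|v(t)-t|<1$.

All cycles of $F_t$ other than the fixed point $0$ are repelling, so $\partial K(F_t)$ moves holomorphically over $\mathbb D_6$. Extend this motion by the identity on $\{|z|\ge4\}$, and then to a holomorphic motion $h_t$ of $\mathbb C$ based at $t=0$ (Theorem C.1). Each $h_t$ sends the interior components of $K(F_0)$ to those of $K(F_t)$.

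Consider $\Phi(t)=h_t^{-1}\big(v(t)\big)$. On the circle $|t|=5$ we have $\Phi=v$, and this curve winds once around every point of $\mathbb D_4$. By Theorem C.1, $\Phi$ is quasiregular near $\overline{\mathbb D}_5$. By the argument principle, it takes each value in $\mathbb D_4$ exactly once in $\mathbb D_5$. So it has a quasiconformal inverse $\Psi:\mathbb D_4\to\mathbb D_5$.

Let $U$ be an interior component of $K(F_0)$. For $t\in\Psi(U)$, the point $v(t)$ lies in $\operatorname{int}K(F_t)$. All three critical orbits thus form normal families on $\Psi(U)$, and these parameters are stable.

For $t\in\Psi(\partial U)$, the third critical point lies in the Julia set, while it lies in the Fatou set for the nearby parameters in $\Psi(U)$. By Theorem C.2, such a $t$ is not stable. Hence $\Psi(U)$ is a stable component. By Lemma 6.1 and Theorem A.1(c), the sets $\Psi(U)$ form a strongly divergent family. ∎

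## Appendix

### A. Quasiconformal maps

**Theorem A.1.**

(a) *The family $\mathcal Q_n$ is compact under locally uniform convergence.*

(b) *Given $n$ and $a>0$, there is $b>0$ such that $\operatorname{area}h(E)\ge b$ for every $h\in\mathcal Q_n$ and every measurable $E\subset\overline{\mathbb D}_2$ with $\operatorname{area}E\ge a$.*

(c) *If $K\subset\mathbb C$ is a continuum with connected complement, any quasiconformal embedding of a neighborhood of $K$ into $\mathbb C$ agrees on $K$ with a quasiconformal homeomorphism of $\mathbb C$.*

For (a) and (c), see [LV, Chapter II]. For (b), note that by (a) all the sets $h(\overline{\mathbb D}_2)$ lie in a fixed disk. The area distortion theorem [A], applied to $h^{-1}\in\mathcal Q_n$ on that disk, gives $\operatorname{area}E\le C_n\big(\operatorname{area}h(E)\big)^{1/n}$.

### B. Area of preimages

The following is the quadratic case of an inequality of Pólya.

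**Lemma B.1.** *If $P$ is a monic quadratic polynomial and $E$ is measurable, then $\operatorname{area}P^{-1}(E)\le\sqrt{\pi\operatorname{area}E}$.*

*Proof.* If $v$ is the critical value, a change of variables gives
$$\operatorname{area}P^{-1}(E)=\int_E\frac{dA(w)}{2|w-v|}.$$
Among sets of a given area, the integral is largest for a disk centered at $v$, where it equals $\sqrt{\pi\operatorname{area}E}$. ∎

### C. Holomorphic motions

**Theorem C.1** ([S]; [DH, Chapter IV]). *A holomorphic motion of a subset of $\mathbb C$ over a disk extends to a holomorphic motion $h_t$ of $\mathbb C$ over the same disk. If $v$ is holomorphic, the map $t\mapsto h_t^{-1}\big(v(t)\big)$ is constant or locally quasiregular.*

**Theorem C.2** ([Mc, Theorem 4.2]). *For a holomorphic family of rational maps $f_t$ with marked critical points $c_i(t)$, the following are equivalent:*

(a) *The parameter $t_0$ is stable.*

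(b) *For each $i$, the functions $t\mapsto f_t^{\circ m}\big(c_i(t)\big)$, $m\ge0$, form a normal family near $t_0$.*

(c) *For each $i$ and all $t$ near $t_0$, $c_i(t)\in J(f_t)$ if and only if $c_i(t_0)\in J(f_{t_0})$.*
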